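# On the minimal free resolution for fat point schemes of arbitrary multiplicities in $\mathbb P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z\subset\mathbb P^2$ be a general union of fat points whose multiplicities, possibly all different, are at most $m$. We show that $Z$ has the expected minimal free resolution as soon as its length is at least $Cm^2$, where $C$ is an absolute constant. The exponent $2$ is optimal. For large $m$ we also find exactly how many points are needed: the resolution is the expected one if there are more than $(m-1)(3m-2)/2$ points, and this bound cannot be lowered.

MSC: 14N05, 13D02, 14C20.

Keywords: minimal free resolution; fat point; maximal rank; degeneration; projective plane.

## 1. Introduction.

How large must a general union of fat points in the plane be, if it is to have the Betti numbers of a general set of simple points? Let $Z=m_1P_1+\dots+m_rP_r$, with $m_1\ge\dots\ge m_r\ge1$ and the $P_i$ general in $\mathbb P^2$. Its length is $\ell=\sum\binom{m_i+1}2$. Let $d$ be the least integer such that $\ell\le\binom{d+2}2$, and let $R$ be the homogeneous coordinate ring of $\mathbb P^2$. We say that $Z$ has the *expected resolution* if the minimal free resolution of $I_Z$ is
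$$0\to R(-d-2)^{\ell-\binom{d+1}2}\oplus R(-d-1)^{(d^2+2d-2\ell)_+}\to R(-d-1)^{(2\ell-d^2-2d)_+}\oplus R(-d)^{\binom{d+2}2-\ell}\to I_Z\to0,$$
where $x_+=\max\{0,x\}$.

For equal multiplicities $1$, $2$, $3$ the resolution was found in [G-M], [I], [G-I], and for $r\le8$ in [F-H-H]. Harbourne conjectured that it is the expected one for $r\ge10$ points of equal multiplicity ([Ha]; see [H-H-F] for the quasiuniform version), and infinite families of cases are proved in [H-H-F] and [H-R]. For unequal multiplicities the closest result is due to Ballico and Idà [B-I]: the resolution is the expected one if $m_1\le3$ and $\ell\ge79$. They conjectured ([B-I], Conjecture 1.3) that for all $n,m$ there is a number $\alpha_{n,m}$ such that more than $\alpha_{n,m}$ general points of $\mathbb P^n$ of multiplicity at most $m$ have the expected resolution. The corresponding statement for the Hilbert function is the theorem of [A-H]. Nagata's conjecture has recently been proved ([O1], [O2]; see [T], [It]), but it is an inequality for the initial degree and determines neither the Hilbert function nor the resolution.

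We extend the theorem of [B-I] to all multiplicities, with a bound of the optimal order.

**Theorem 1.1.** *There is an absolute constant $C$ such that, for every $m\ge1$, a general fat point scheme in $\mathbb P^2$ with multiplicities at most $m$ and length at least $Cm^2$ has the expected resolution.*

Hence $\alpha_{2,m}$ exists. For large $m$ we can give its best value.

**Theorem 1.2.** *There is $m_0$ such that, for $m\ge m_0$, a general union of more than $(m-1)(3m-2)/2$ fat points of $\mathbb P^2$ with multiplicities at most $m$ has the expected resolution. For every $m\ge2$ there is a general union of exactly $(m-1)(3m-2)/2$ such points, of length $2m(m-1)$, which does not have it.*

The last assertion shows that $C\ge2$. The constants $C$ and $m_0$ given by the proofs are very large, and we do not determine the best ones. In particular Theorem 1.1 gives the conjectures of [Ha] and [H-H-F], for equal multiplicities, only when $r\ge 2C$. Some restriction on $m$ is needed in Theorem 1.2, as five double points show.

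Section 2 reduces both theorems to interpolation on a triangle of monomials and deduces Theorem 1.2 from Theorem 1.1. As in [I], [G-I], [B-I], the reduction rests on the fact that $\Omega_{\mathbb P^2}$ splits evenly on a conic. Section 3 solves the interpolation problem, first asymptotically and then exactly.

Several tools are borrowed: degeneration to a normal cone ([C-M]), collisions ([E]), cutting of diagrams ([Du]), and the Wronskian argument of Dyson's lemma ([Dy]). The valuations at a node, the compressions and the degeneration of theta functions come from [O1], [O2], as explained in [T] and [It]. Lemmas 3.2.2 and 3.2.5 and Corollary 3.2.6 are versions of results found there. The main further steps are Lemma 3.1.2, the treatment of unequal multiplicities in 3.2.7–3.2.11, and the removal of the error terms in 3.3.

We work over $\mathbb C$; the theorems follow over any algebraically closed field of characteristic $0$.

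## 2. Preliminaries and proof of Theorem 1.2.

**2.1.** Let $V$ be a finite dimensional space of functions of $x,y$, and let $V(-Z)$ be the subspace of those vanishing on $Z$. We say that $V$ has *maximal rank at* $Z$ if $\dim V(-Z)=(\dim V-\ell)_+$. We say that $V$ *degenerates* to $V_0$ if $V_0$ is a limit, of the same dimension, of spaces obtained from $V$ by local analytic changes of coordinates and multiplication by units. Then $\dim V(-Z)\le\dim V_0(-Z)$ for general $Z$, by semicontinuity.

Let $S$ be an $s$-dimensional space of polynomials of degree $<n$ in one variable. Its Wronskian is nonzero, and this gives two classical facts.

(W1) At a general point the orders of vanishing of $S$ are $0,1,\dots,s-1$. Hence $S$ tends to $\mathbb C[x]_{<s}$ under $x\mapsto c+\epsilon x$, for $c$ general and $\epsilon\to0$.

(W2) The sum of all the orders of vanishing of $S$ at $k$ distinct points of $\mathbb P^1$ is at most $s(n-s)+ks(s-1)/2$.

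The *diagram with rows* $n_j$ is the space $\bigoplus_j\mathbb C[x]_{<n_j}\,y^j$. For a space $V$ of Laurent polynomials, let $V_j$ be the space of coefficients of $y^j$ in those elements which involve no lower power of $y$. Rescaling $y$ and using (W1), we see that $V$ degenerates to the diagram with rows $\dim V_j$. We call this *compression*.

We denote by $T_t(N)$ the span of the monomials $x^uy^j$ with $u+tj<N$. We put $T(N)=T_4(N)$, and we let $T'(N)$ be $T(N)$ without its top row.

**Lemma 2.2.** *Assume that $T(2d-1)$, $T(2d)$ and $T(2d+1)$ have maximal rank at $Z$. If $d$ is odd, assume also that $\dim T'(2d)(-Z)\le(\dim T'(2d)+1-\ell)_+$. Then $Z$ has the expected resolution.*

**Proof.** Use the coordinates $x$ and $z=y-x^2$. The polynomials in $x,y$ of degree $\le k$ compress to $T(2k+1)$. So $Z$ has maximal Hilbert function in degrees $d-1$ and $d$, hence in all degrees, and $I_Z$ is $(d+1)$-regular. It remains to show that the linear syzygies of $(I_Z)_d$ form a space of dimension $(d^2+2d-2\ell)_+$.

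Let $S_k$ be the space of triples of polynomials of degree $\le k$ with $f_0+xf_1+yf_2=0$. It has dimension $k^2+2k$, and our syzygies form $S_d(-Z)$. Represent a triple by the pair $(p,q)=(f_1+xf_2,\,f_2)$. The pairs in $S_d$ divisible by $z^j$ form $z^jS_{d-2j}$.

On the conic $z=0$ we have $xp=-f_0$ and $xq=p-f_1$, so $S_k$ restricts into $(\mathbb C[x]_{<2k})^2$. For $k\ge2$ this restriction is onto, because $\dim S_k-\dim S_{k-2}=4k$. For $k=1$ its image is spanned by $(1,0),(x,1),(0,x)$, and is the hyperplane $p'(0)=q(0)$.

Now rescale $z$. If $d$ is even, $S_d$ tends to $T(2d)^2$ and we are done. If $d$ is odd, it tends to the hyperplane $H\subset T(2d)^2$ defined by the above condition on the top row. This settles the case $\ell\ge\dim T(2d)$.

In the remaining case add general simple points to get $Z^+$ of length $\dim T(2d)-1$. Then $T(2d)(-Z^+)$ is spanned by one element $f$, and $T'(2d)(-Z^+)=0$. So the top row of $f$ is nonzero, and $(f,0)$, $(0,f)$ do not both lie in $H$. Thus $\dim S_d(-Z^+)\le1$. This means that $Z^+$, and hence $Z$, imposes independent conditions on $S_d$. ∎

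**Lemma 2.3.** *Let $U$ be any space of polynomials of degree $\le D$, let $Z$ be general with multiplicities $\le a$, and put $\chi=\dim U-\ell$. Then either $\dim U(-Z)=\chi$ or $\dim U(-Z)\le a(D+1)$. If $\chi\le-a^3(D+1)$, then $U(-Z)=0$.*

**Proof.** Suppose that one general point of multiplicity $\le a$ imposes dependent conditions on $U$. Then $U$ is killed by a nonzero differential operator of order $b<a$ with rational coefficients. At a general point, the lowest homogeneous parts of the elements of $U$ are killed by the principal part of this operator. The kernel of the principal part has dimension $\le b$ in each degree, so $\dim U\le a(D+1)$.

Therefore the points of $Z$, taken one at a time, impose independent conditions as long as the dimension exceeds $a(D+1)$. After that, each point lowers the dimension until it is zero. Since each point has length $\le a^2$, both assertions follow. ∎

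In the rest of this section we assume Theorem 1.1. Its proof uses only 2.1–2.3.

**Lemma 2.4.** *For each $a$ there is $K$ such that, in the situation of Lemma 2.3, $U$ has maximal rank at $Z$ whenever $Z$ has at least $K(D+1)$ points.*

**Proof.** Form disjoint packets of points of $Z$ as follows. Take points until the length reaches $\max\{Ca^2,a^4\}$, and take one more if the length is a triangular number. The $i$-th packet then has length $\binom{M_i+1}2+k_i$, with $1\le k_i\le M_i<a'$, where $a'\ge a$ depends only on $a$. Put $E=a'^3(D+1)$. For $K$ large we can form $4E$ packets. By Lemma 2.3 we may assume $\chi\le E$.

By Theorem 1.1 each packet has maximal Hilbert function. Contract it to a general point by homotheties. The limit is a point of multiplicity $M_i$ together with $k_i$ linear conditions on the term of degree $M_i$. By (W1) we can specialize these conditions to divisibility by the $k_i$-th power of a general linear form. Again by (W1), they then have maximal rank on any given space of binary forms of degree $M_i$. Applying this to one packet after another, we get
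$$\dim U(-Z)\le\max_I\big(\dim U(-Z_I)-k_I\big),\qquad k_I=\sum_{i\notin I}k_i .$$
Here $I$ runs over the sets of packets, and $Z_I$ is obtained by replacing the $i$-th packet with a general point of multiplicity $M_i+1$ if $i\in I$, and $M_i$ otherwise.

The number $\chi_I=\dim U-\operatorname{length}Z_I$ is at most $\chi+k_I-|I|$. If $\dim U(-Z_I)=\chi_I$, the term indexed by $I$ is at most $\chi$. Otherwise $\dim U(-Z_I)\le E$, and the term is $\le0$ if $k_I\ge E$. If $k_I<E$, then $|I|>3E$, so $\chi_I<-E$ and $U(-Z_I)=0$. ∎

**Lemma 2.5.** *Blow up very general points of the Hirzebruch surface $\mathbb F_4$, with exceptional curves $E_i$, and let $S$ be the class of a section with $S^2=4$. If $0\le\mu_i\le\lambda$ and $4\lambda^2\ge\sum\mu_i^2+2\max\mu_i^2$, then $\lambda S-\sum\mu_iE_i$ is nef.*

**Proof.** Let $\Gamma\subset\mathbb F_4$ be an integral curve through exactly $s$ of the points, with multiplicities $n_i$. If $s\le1$ we use that $S-E_i$ is nef.

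If $s\ge2$, put $Q=\sum n_i^2$, $n=\min n_i$ and $M=\sum\mu_i^2$, all taken over these $s$ points, and put $\mu=\max\mu_i$. Moving the point of multiplicity $n$ gives the inequality of Ein–Lazarsfeld and Xu, $\Gamma^2\ge Q-n$ ([E-L], [X]). By the Hodge index theorem,
$$(\lambda S\cdot\Gamma)^2\ge(M+2\mu^2)(Q-n)\ge MQ\ge\Big(\sum\mu_in_i\Big)^2 .$$
The middle inequality holds because $M\le s\mu^2$, $Q\ge sn^2$ and $2(sn-1)\ge s$. ∎

**Proof of Theorem 1.2.** We begin with the example, which uses a syzygy of the kind considered in [H-H-F]. Take a point of multiplicity $m$ at the origin and $(m-1)(3m-2)/2-1$ simple points. Then $\ell=2m(m-1)$, $d=2m-2$ and $d^2+2d=2\ell$, so no linear syzygy is expected. However, a dimension count gives a polynomial $g\ne0$ of degree $\le2m-3$ with multiplicity $\ge m-1$ at the origin and vanishing at the simple points. The elements $xg,yg$ of $(I_Z)_d$ have a linear syzygy.

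Now let $m$ be large and $r>(m-1)(3m-2)/2$. By Theorem 1.1 we may assume $\ell<Cm^2$, so that $d=O(m)$. We have
$$\ell\ge\binom{m_1+1}2+r-1>2m_1(m_1-1),\qquad\text{hence}\qquad d\ge2m_1-2. \tag{1}$$
Fix an integer $a\ge12C$. Call $P_i$ *large* if $i=1$ or $m_i>a$, and *small* otherwise. There are at most $1+2\ell/a^2$ large points, so there are at least $m^2$ small ones. Put $\lambda=(2d+3)/4$, and $\mu_i=m_i+1$ for the large points. Since $4\lambda^2\ge2\ell$,
$$4\lambda^2-\sum\mu_i^2\ge2r-6\ell/a-O(m)\ge\tfrac52m^2-O(m). \tag{2}$$

Take $P_1$ as the origin, and consider the polygon
$$\Pi=\{u,v\ge0,\ u+4v\le4\lambda,\ u+v\ge\mu_1\}.$$
It defines a torus invariant $\mathbb Q$-divisor $L$ on $\mathbb F_4$ blown up at $P_1$. We claim that $L-\sum_{i\ge2}\mu_iE_i$ is nef and big. If $\lambda\ge\mu_1$, then $L\equiv\lambda S-\mu_1E_1$, and the claim follows from (2) and Lemma 2.5. If $\lambda<\mu_1$, then $\Pi$ is a triangle and $L\equiv\lambda'(S-E_1)$, where $\lambda'=(4\lambda-\mu_1)/3\ge\lambda-1/2$ by (1). In this case (2) gives $\mu_i^2\le\lambda^2/2+O(m)$ for $i\ge2$, so Lemma 2.5 applies again.

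The Kawamata–Viehweg theorem ([L], 9.1.18) says that $H^1(K+\lceil D\rceil)=0$ if $D$ is nef and big with fractional part supported on a simple normal crossing divisor. Hence the large points other than $P_1$ impose independent conditions on the monomials interior to $\Pi$. After division by $xy$, these are the monomials of degree $\ge m_1$ in $T(2d-2)$.

Let $V$ be one of the spaces in Lemma 2.2; it contains $T(2d-2)$. Apply Lemma 2.4 to the small points and to the subspace of $V$ defined by the large ones. We get
$$\dim V(-Z)=(\dim V-\ell+\delta)_+,$$
where $\delta$ is the number of monomials of degree $<m_1$ missing from $V$. By (1), only $y^{m_1-1}$ can be missing. So $\delta\le1$, which is what we need for $T'(2d)$. If $V=T(N)$ and $\delta=1$, then $N\le4m_1-4$, so $\dim V\le2m_1(m_1-1)<\ell$ and $V(-Z)=0$. Lemma 2.2 concludes the proof. ∎

## 3. Proof of Theorem 1.1.

### 3.1 Reduction to a statement on trapezoids.

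**3.1.1. A curve with two branches.** For an integer $a\ge1$ put $F=y^2-x^ay+x^{2a+1}$. The curve $F=0$ is irreducible and is parametrized by $x=z-z^2$, $y=x^az$. It passes through the origin for $z=0$ and $z=1$, and $x$ is a local parameter on both branches. Let $y=\varphi(x)$ be the first branch, and put $Y=y-\varphi(x)$. The branches are then $Y=0$ and $Y=x^a\cdot(\text{unit})$.

Give $x$ weight $1$ and $Y$ a weight $w>a$. The *weight* of a polynomial is the least weight of a monomial in its expansion in $x,Y$. The lowest term of $F$ is $-x^aY$. Under $(x,Y)\mapsto(\epsilon x,\epsilon^wY)$, any space of polynomials degenerates to the span of the lowest weight parts of its elements.

**Lemma 3.1.2.** *There is $\varepsilon>0$ with the following property. Let $N$ be large, and let $V$ be $T(N)$, or $T'(N)$ with $N\equiv2\pmod4$. Then $V$ degenerates to a diagram with rows $n_0,\dots,n_{h-1}$, where $h\ge\varepsilon N$, such that for some integers $\tau\in\{10,34\}$, $N'\le h/\varepsilon$ and $\kappa\in[\varepsilon h,(1-\varepsilon)h]$:*

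*(i) $n_0\in\{N'-1,N'\}$, and $n_j=N'-\tau j-1$ for $0<j<\kappa$;*

*(ii) $n_j=N'-\tau j$ for $\kappa\le j<h-2$;*

*(iii) $n_{h-2},n_{h-1}\ge\varepsilon h$, and $n_j+\tau j$ is nonincreasing for $j\ge\kappa$.*

**Proof.** *Step 1: set-up.* If $N\not\equiv3\pmod 8$, put $t=4$. If $N\equiv3\pmod8$, compress in the coordinates $(y,\,y^2-x)$. This adds the rows in pairs, and gives $T_{16}(2N-4)$ with one extra monomial in the top row. The substitution $y\mapsto\epsilon y+x^{16}$ preserves $T_{16}(2N-4)$, and in the limit takes the extra monomial to $x^{2N-4}$. In this case we put $t=16$, write $N$ for $2N-4$, take $V=T_{16}(N)$, and set the extra monomial $x^N$ aside until Step 4.

Write $N=2tJ+\rho$ with $1\le\rho\le2t$, and put $s=2\rho-t$. If $t=4$ then $\rho\ne3$, and if $t=16$ then $\rho\in\{2,18\}$. Use 3.1.1 with $a=t-1$ and $w=4t-a-\eta$, where $\eta>0$ is small and irrational.

Let $s_j$ be the dimension of the restriction to $F=0$ of $\{g: F^jg\in V\}$. Division by $F$ shows that $s_j$ is the sum of the rows $2j$ and $2j+1$ of $V$. Thus $s_j=s+4t(J-j)$ for $j<J$, and $s_j=0$ for $j>J$. Also $s_J=\max\{\rho,s\}$, except that for $T'(N)$ we have $(\rho,s_J)=(2,0)$ or $(6,6)$. In every case
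$$s-2\le s_J\le3t,\qquad\text{and}\qquad s_J\le s\ \text{ if }\ s\ge t-2. \tag{3}$$

*Step 2: the lowest terms.* Call *hook monomials* the powers $x^u$ and the *arms* $x^iY^k$, $0\le i<a$, $k\ge1$. Every monomial is uniquely a power of $x^aY$ times a hook monomial. Let $H(n)$ be the set of the $n$ hook monomials of least weight. We claim that the lowest terms of $V$ form the set
$$\bigsqcup_j\,(x^aY)^jH(s_j). \tag{4}$$

Let $F^jg\in V$ with $F\nmid g$. We first show that the weight of $g$ is at most the largest weight in $H(s_j)$. If row $2j+1$ is empty, then $g\in\mathbb C[x]_{<s_j}$, and this is clear since $s_j<w$. Otherwise suppose the contrary, and let $H(s_j)$ consist of $p\ge a$ powers of $x$ and $q$ arms. Then $g$ has order $\ge p$ on the first branch. Among the monomials with a given order on the second branch, the hook monomial has the largest weight. So $g$ has order $\ge a+q$ there. The total is at least $s_j+a=2(N-2tj)-1$, whereas $g$ has degree $\le2(N-2tj-1)$ in $z$. This is a contradiction.

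For $\sigma\ge a+w$, the interval $(\sigma-a-w,\sigma]$ contains the weights of at least $4t-1$ powers of $x$ and at least $a\ge3$ arms. On the other hand $s_j-s_{j+1}\le4t+2$ by (3). So if all hook monomials of weight $\le\sigma$ lie in $H(s_j)$, then all those of weight $\le\sigma-a-w$ lie in $H(s_{j+1})$. Repeating this, we find that the lowest term of $F^jg$ lies in (4). Since (4) has $\dim V$ elements, the claim follows.

*Step 3: the rows of (4).* In the list of hook monomials ordered by weight, $x^iY^k$ has position $4tk+2i+2-a-\lceil k\eta\rceil$. So for $k=J-j\ge1$ and $k+l\ge1$,
$$x^iY^{k+l}\in H(s_j)\iff(k+l)\eta>\theta(l,i)-1,\qquad\text{where }\ \theta(l,i)=4tl+2i+2-a-s.$$
Such an arm contributes to row $J+l$ of (4).

The condition always holds if $\theta\le1$. This covers all pairs with $l<0$, no pair with $l>0$, and a certain number $c\le a$ of pairs with $l=0$. We have $c=a$ exactly when $s\ge t-2$.

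Let $\theta_*$ be the least value of $\theta$ which is $\ge2$. Then $\theta_*\le4t$, and the next value is at least $\theta_*+2$. Choose $\eta$ with $|J\eta-\theta_*|<1/J$. Then the pair with $\theta=\theta_*$ occurs exactly for $j<\kappa$, where $\kappa=J/\theta_*+O(1)$, and no later pair occurs.

For $j<J$, row $j$ of (4) consists of $aj$ elements coming from arms, and of those coming from the powers of $x$ in $H(s_j)$. So its length is
$$aJ+(2t+2)(J-j)+s+a-c,$$
less one if $j<\kappa$. If $c<a$, the top row is row $J$, of length $cJ+\kappa+s_J$. If $c=a$, row $J$ has length $aJ+s_J\le aJ+s$, and the top row is row $J+1$, of length $\kappa$. After compression we have (i)–(iii) with $\tau=2t+2$.

*Step 4: the extra monomial.* Let $t=16$. The multiples of $F$ in $V+\langle x^N\rangle$ lie in $V$, and all elements of this space have degree $\le2N$ in $z$. So the inclusion in Step 2 holds with $s_0+2$ in place of $s_0$. Hence the new lowest term is one of the two hook monomials following $H(s_0)$.

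If it is a power of $x$, it lengthens row $0$ by one. If it is an arm, it lies in the top row, because $\theta_*$ is attained at $(l,i)=(0,2)$ or $(1,0)$, while $a=15$. In both cases (i)–(iii) still hold. ∎

The following statement will be proved in 3.2 and 3.3.

**Proposition 3.1.3.** *Given $\varepsilon>0$ and an integer $\tau\ge1$, there is $c>0$ such that the following holds for large $h$. Let $N\le h/\varepsilon$, and let $V$ be a diagram with $h$ rows, such that $\varepsilon h\le n_j\le N-\tau j$ for all $j$ and $n_j\ge N-\tau j-1$ for $j<h-2$. Let $Z$ be general, with multiplicities $\le ch$ and $|\dim V-\ell|\ge\varepsilon h$. Then $V$ has maximal rank at $Z$.*

The step at row $\kappa$ in Lemma 3.1.2 allows us to remove the assumption on $\ell$.

**Corollary 3.1.4.** *There is an absolute constant $C'$ such that, if $N\ge C'm$, the spaces of Lemma 3.1.2 have maximal rank at a general $Z$ with multiplicities $\le m$.*

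**Proof.** Let $V$ be the diagram given by Lemma 3.1.2. We use Proposition 3.1.3 with $\varepsilon/4$, so we may assume $|\dim V-\ell|<\varepsilon h/4$.

Let $[j_0,\kappa)$ be the set of $j<\kappa$ with $n_j=N'-\tau j-1$, and let $[\kappa,j_1)$ be the set of $j\ge\kappa$ with $n_j=N'-\tau j$. Lengthen the former rows by one to get $V^+$, and shorten the latter by one to get $V^-$. Proposition 3.1.3 gives $V^-(-Z)=0$ and $\dim V^+(-Z)=\dim V^+-\ell$. In particular $V^+(-Z)$ embeds in $V^+/V^-$.

In both $V^+$ and $V^-$ the numbers $n_j+\tau j$ are nonincreasing, so these spaces are invariant under $y\mapsto y+\gamma x^\tau$. Put $z=y/x^\tau$. Taking the $j_0$-th derivative in $z$ identifies $V^+/V^-$ with $\mathbb C[z]_{<j_1-j_0}$, on which $\gamma$ acts by translation. The subspace $V/V^-$ consists of the polynomials vanishing to order $\kappa-j_0$ at $0$. By (W1), a general translate of $V$ meets $V^+(-Z)$ in dimension $(\dim V-\ell)_+$. ∎

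### 3.2 The asymptotic statement.

**Notations 3.2.1.** Polygons are convex and have real vertices in the $(u,v)$-plane. We write $\Delta(b,h)$ for the triangle with vertices $(0,0),(b,0),(0,h)$. The *trapezoid* of base $b$, height $h$ and slope $t$, where $b\ge th\geq 0$, is $\{0\le v\le h,\ 0\le u\le b-tv\}$. The *width function* $W(v)$ of a polygon gives the lengths of its horizontal sections.

Let $V_n(P)$ be the span of the monomials with exponent in $nP$. Let $\mathbf m=(m_i)$ be a finite list of positive real numbers, called *sizes*, and put $|\mathbf m|^2=\sum m_i^2$. We say that $\mathbf m$ *fills* $P$ if $|\mathbf m|^2=2\operatorname{area}P$ and $\dim V_n(P)(-Z_n)=o(n^2)$, where $Z_n$ is general with multiplicities $\lceil nm_i\rceil$. When we say that a list fills every polygon of some kind, we mean those of the right area. Changing the multiplicities by $O(1)$, or the space by $O(n)$ dimensions, has no effect. The single size $m$ fills $\Delta(m,m)$.

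(a) Filling is invariant under translations and under $GL_2(\mathbb Z)$. By compression, to fill $P$ it is enough to fill the polygon obtained by sliding its horizontal (or vertical) sections until they start on a coordinate axis. In particular, if the graph of the lengths of the vertical sections bounds a triangle of base $b$ and height $h$, it is enough to fill $\Delta(b,h)$.

(b) If a line cuts $P$ into two parts, each filled by a list, then the union of the lists fills $P$ ([Du]). Indeed, move the points of one list along the real one-parameter subgroup normal to the line. After rescaling rows and columns, the matrix of the conditions tends to a block diagonal matrix.

(c) Suppose that $\mathbf m$ fills $\Delta=\Delta(b,h)$. The initial ideal of $Z_n$, for a term order refining $u/b+v/h$, contains only $o(n^2)$ monomials of $n\Delta$. So on any surface we can let the points collide, with a limit which imposes all but $o(n^2)$ of the following conditions: the Taylor coefficients indexed by $n\Delta$ vanish.

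**Lemma 3.2.2.** *Let $t\ge2$ be real. A list which fills the trapezoid $P$ with vertices $(0,0)$, $((4t-1)h,0)$, $(h,h)$, $(0,h)$ also fills $\Delta(2th,2h)$.*

**Proof.** Use 3.1.1 with $a=1$ and $w=4t-1$. Let $F^jg\in V_n(\Delta(2th,2h))$ with $F\nmid g$, and let $\sigma$ be the weight of $g$. The orders of $g$ on the two branches are at least $\sigma$ and $\sigma/w$, and its degree in $z$ is at most $4t(nh-j)$. So $\sigma\le w(nh-j)$. Hence the lowest part of $F^jg$ has exponents in $(j,j)+\Delta(w(nh-j),nh-j)$, which lies in $nP$. The two polygons have the same area. ∎

**3.2.3. Definition of systems of genus $g$.** Let $W$ be the width function of a polygon $P$, defined on an interval $I$. A *system of genus $g$ and width $W$* is a sequence of spaces
$$\bigoplus_{j\in nI\cap\mathbb Z}H^0\Big(\Gamma,\ \sum_k\lambda_k(n,j)\,Q_k\Big)\,y^j .$$
Here $(\Gamma,Q_1,Q_2,\dots)$ is a general pointed curve of genus $g$. The integers $\lambda_k(n,j)$ equal $n\lambda_k(j/n)+O(1)$, for continuous piecewise affine functions $\lambda_k$ with sum $W$. We require two things.

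- At least $g$ of the points are *free*. This means that $\lambda_k$ is affine, with slope of absolute value $>1$.
- Each size is assigned to a further point $Q_k$, its *base*, where $\lambda_k(n,j)=cj+c'(n)$ with $c,c'(n)$ integers.

If $x$ is a local parameter at a base, then $x^{c'}f(x,x^cY)$ is holomorphic for every $f$ in the system. For each size $m_i$ with this base, we impose on this function the multiplicity $\lceil nm_i\rceil$ at a general point of the line $x=0$. Ordinary general points of $\Gamma\times\mathbb C$ correspond to distinct bases with $\lambda_k=0$. The system is *filled* if the solutions form a space of dimension $o(n^2)$. Only $O(1)$ rows have degree below any fixed bound, and we ignore such rows.

Suppose that the sizes are coloured with $g$ colours, and that $|\mathbf m|^2=2\operatorname{area}P$. We say that $\mathbf m$ *fills $P$ in genus $g$* if it fills every system of genus $g$ and width $W$ in which sizes with a common base have the same colour. This depends on $P$ only through $W$.

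**Lemma 3.2.4.** *Let $g\ge1$ and $\gamma=2g+1$, and let $P$ be a trapezoid of base $b$, height $\gamma h$ and slope $t\ge1$. Then $V_n(P)$ degenerates to a subspace of a system of genus $g$ and width $\gamma(b-\gamma tv)$, $0\le v\le h$.*

**Proof.** The divisor $D=Q_1+\dots+Q_\gamma$ is very ample. Two general functions $x,y\in H^0(D)$ map $\Gamma$ birationally onto a plane curve $G=0$, where $G$ has degree $\gamma$ and contains the term $y^\gamma$. If $G^jf\in V_n(P)$, then $j\le nh$ and $\deg f\le nb-\gamma tj$. So $f$ restricts to a section of $\lfloor nb-\gamma tj\rfloor D$. Take $x,G$ as coordinates near a general point of $\Gamma$, and rescale $G$. All the points $Q_k$ are free. ∎

**Lemma 3.2.5.** *If $\mathbf m$ fills $\{\sigma v\le u\le\sigma v+W(v)\}$ for some real $\sigma$, then it fills every system of genus $1$ and width $W$ in which the sizes have distinct bases.*

**Proof.** Let $Q_0$ be a free point. Choose $\theta\in(0,1)$ such that $\theta-1$ times the slope of $\lambda_0$ is congruent to $\sigma$ modulo $\mathbb Z$. Take $\Gamma=\mathbb C^*/q^{\mathbb Z}$ with $0<q<1$. Put $Q_0=q^\theta$, and let the other points be fixed numbers $x_k\in\mathbb C^*$. Put
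$$\vartheta(x)=\prod_{i\ge0}(1-q^ix)\prod_{i\ge1}(1-q^i/x).$$
Fix $n$ and $j$, write $\lambda_k=\lambda_k(n,j)$, and put $D=\sum\lambda_k$ and $e=(\theta-1)\lambda_0$. Row $j$ consists of the functions
$$\Theta(x)\ \vartheta(q^\theta/x)^{-\lambda_0}\prod_{k\ne0}\vartheta(x/x_k)^{-\lambda_k},$$
where $\Theta=\sum a_ux^u$ satisfies $\Theta(qx)=\zeta q^ex^{-D}\Theta(x)$, with $\zeta$ independent of $q$. This equation says that $a_{u+D}=\zeta^{-1}q^{u-e}a_u$. So for $e<u<e+D$, the solution supported on $u+D\mathbb Z$ with $a_u=1$ tends to $x^u$ as $q\to0$. The remaining factor tends to $\prod_{k\ne0}(1-x/x_k)^{-\lambda_k}$.

Now let $x_k\to\infty$ for the points which are not bases. The factors belonging to the bases have exponents $-cj-c'$, so they are absorbed by a change of the coordinate $y$ and a common multiplier. We are left, up to an integral shear and $O(n)$ monomials, with the polygon in the statement and with general points. ∎

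**Corollary 3.2.6.** *(i) A single size $m$ fills in genus $1$ every triangle of maximal width $\le m$.*

*(ii) A list which fills $\Delta(b',h')$ fills every $\Delta(b,h)$ with $b,h\ge3h'$.*

*(iii) Such a list also fills every trapezoid of height $3h'$ and slope $\ge1$.*

**Proof.** By shearing a triangle of maximal width $w$, we can give its projection to the $u$-axis any length $b'\ge w$. By 3.2.1(a), the sheared triangle is filled by any list which fills the triangle $\Delta(b',h')$ of the same area. With Lemma 3.2.5 this gives (i).

For (ii) we may assume $b\ge h$. Lemma 3.2.4 with $g=1$ gives the width function of a triangle of maximal width $3b\le b'$, and we argue in the same way. For (iii), apply Lemma 3.2.4 and shear the resulting trapezoid, of height $h'$, until a diagonal is vertical. ∎

The next lemma uses one curve for arbitrarily many cells. Each cell can afterwards be given its own shear.

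**Lemma 3.2.7.** *Let $P=\{0\le u\le W(v)\}$. Let the cells $P_i\subset P$ be the domains of linearity of a function $\max_i\phi_i$, where $\phi_i=\alpha_iu+w_i(v)$ is affine and $\alpha_i\in\{0,1\}$. If $\mathbf m_i$ fills $P_i$ in genus $g$ for all $i$, then the union of the $\mathbf m_i$ fills $P$ in genus $2g$. The new colour of a size of $\mathbf m_i$ is the pair formed by $\alpha_i$ and its old colour.*

**Proof.** Let $\Gamma$ degenerate to a union $\Gamma_0\cup\Gamma_1$ of general curves of genus $g$ meeting at one point, in a family with smooth total space and parameter $\epsilon$. Put $g$ free points on each component, the bases of $\mathbf m_i$ on $\Gamma_{\alpha_i}$, and all other points on $\Gamma_1$. The divisor $D_j$ of row $j$ then has degree $n\delta(j/n)+O(1)$ on $\Gamma_0$, with $\delta$ affine.

At the points of $\mathbf m_i$, rescale $y$ and the equations by real powers of $\epsilon>0$, so that row $j$ is multiplied by $\epsilon^{-n(w_i+\alpha_i\delta)(j/n)}$.

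Let $U(v)$ be the width at level $v$ of the union of the cells with $\alpha_i=0$. It is continuous and piecewise affine. Fix a cell $P_i$, and a row $j$ such that $v=j/n$ is interior to the projection of $P_i$. Choose $k$ so that $D_j+k\Gamma_1$ has degree $\lfloor nU(v)\rfloor\mp K$ on $\Gamma_0$. Here $K$ is a large constant, and the upper sign is taken if $\alpha_i=0$. Apart from $O(1)$ rows, the degree is at least $2g$ on both components. So every section on $\Gamma_{\alpha_i}$ extends to the special fibre, and then to the family.

The extension has no pole along $\Gamma_0$, and a pole of order $\le k$ along $\Gamma_1$. So its rescaled order in $\epsilon$ at the points of $\mathbf m_{i'}$ is at least
$$-n\,\phi_{i'}(U(v),v)\pm\alpha_{i'}\big(K+O(1)\big),$$
and for $i'=i$ the term of this order is the section we started from.

The point $(U(v),v)$ lies in $P_i$, so $\phi_i\ge\phi_{i'}$ there. The inequality is strict if $\alpha_{i'}=\alpha_i$ and $i'\ne i$. If $\alpha_{i'}\ne\alpha_i$, the term in $K$ favours $i$. So the displayed order is strictly least for $i'=i$.

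After normalizing these sections, the matrix of the conditions therefore tends to a block diagonal matrix. Its blocks belong to systems of genus $g$ for the cells $P_i$, with the node as an additional marked point. Their ranks add up to $n^2\operatorname{area}P-o(n^2)$. ∎

We apply this to *zigzags*. Consider two half-lines from a vertex $O$, whose horizontal distance is $ed$ at vertical distance $d$ from $O$. Take points alternately on the two half-lines, at vertical distances $d_0\ge d_1>d_2>\dots>d_{p+1}=0$. The triangle formed by $O$ and the first two points is cut into $p$ cells. The $i$-th cell has vertices at $d_{i-1},d_i,d_{i+1}$, maximal width $ed_i$, and doubled area $ed_i(d_{i-1}-d_{i+1})$.

The cells lie alternately to the left and to the right of the chords between them. So a convex function whose derivative in $u$ jumps by $1$ across each chord can be taken as in Lemma 3.2.7. We may also allow $d_1=d_2$. The first chord is then horizontal, and the first two cells get the same $\alpha_i$.

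**Lemma 3.2.8.** *Let $P$ be a triangle whose vertices have ordinates $v_0,v_1,v_2$, in increasing or decreasing order, and let $w$ be its width at level $v_1$. Let $a_1\le\dots\le a_p$ satisfy $\sum a_i^2=2\operatorname{area}P$, $a_1\ge w$ and $a_1^2\ge w|v_1-v_0|$. Then the list $(a_i)$, suitably coloured, fills $P$ in genus $2$. If $v_0=v_1$, the colours can be taken to alternate.*

**Proof.** If $p=1$, use Corollary 3.2.6(i) and Lemma 3.2.7 with a single cell. Otherwise $v_1\ne v_2$, and we take for $O$ the vertex at level $v_2$. Put
$$d_0=|v_2-v_0|,\quad d_1=|v_2-v_1|,\quad e=w/d_1,\quad R_i=\sum_{k>i}a_k^2,\quad d_{i+1}=R_i/(ed_i).$$
The last hypothesis says that $d_2\le d_1$, and the inequality is strict if $v_0=v_1$. The ratios $d_{i+1}/d_{i-1}=1-a_i^2/R_{i-1}$ are strictly decreasing. Hence $d_{i+2}/d_{i+1}<d_i/d_{i-1}\le1$, by induction.

So we have a zigzag. Its $i$-th cell has doubled area $a_i^2$ and maximal width $\le w\le a_i$. Apply Corollary 3.2.6(i) and Lemma 3.2.7. ∎

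Call a list *$K$-sparse* if, for each of its sizes $a$, the squares of the sizes $\le a$ add up to at most $Ka^2$.

**Lemma 3.2.9.** *A $K$-sparse list, suitably coloured, fills in genus $4$ every $\Delta(eh,h)$ with $e\le1/K$.*

**Proof.** Order the sizes increasingly, and consider the partial sums of their squares, including $0$. Take $O=(0,h)$, $d_0=d_1=h$ and $S_0=eh^2$. As long as $d_k>0$, $k\ge1$, let $S_k$ be the largest partial sum which is less than $ed_k^2$, and put $d_{k+1}=S_k/(ed_k)<d_k$. This defines a zigzag.

Its $k$-th cell has doubled area $S_{k-1}-S_k>0$, and we give it the sizes which make up this difference. The smallest of them, $a$, satisfies $S_k+a^2\ge ed_k^2$. With $w=ed_k$, this gives $a^2\ge w(d_k-d_{k+1})$. By sparseness it also gives $Ka^2\ge ed_k^2$, hence $a\ge w$. Apply Lemma 3.2.8 to each cell, and then Lemma 3.2.7. ∎

Put $n_0=10^8$. A *batch of scale $a$* is a list of $n_0$ sizes in the interval $[(1-\frac1{20n_0})a,\ a]$.

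**Lemma 3.2.10.** *A batch $\mathbf m$ of scale $a$ fills every $\Delta(b',h')$ with $b',h'\ge55a$.*

**Proof.** Put $h=\sum m_i/(n_0-1)$ and $a_i=h-m_i$. Then $a<h<1.01a$ and $\sum a_i=h$, and each $a_i$ lies between $0.95h/n_0$ and $1.05h/n_0$.

The list $(a_i)$ fills $\Delta_0=\Delta(\sum a_i^2/h,\ h)$ in genus $4$. To see this, divide it into two lists of $n_0/2$ sizes, and cut $\Delta_0$ accordingly by a line through $(0,h)$. Both parts have maximal width less than $0.6h/n_0$, so Lemmas 3.2.8 and 3.2.7 apply. Each colour is used $n_0/4$ times. Divide the indices into $82$ groups, each of one colour and with at least two elements.

By Corollary 3.2.6(ii), it is enough to show that $\mathbf m$ fills $\Delta(18th,18h)$, where $t=|\mathbf m|^2/(18h)^2\ge2$. Lemma 3.2.2, followed by Lemma 3.2.4 with $\gamma=9$, reduces this to filling a system of genus $4$ with general points. Its width $W$ is affine on $[0,h]$, and $W(h)=81h$.

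Put $H=\lfloor nh\rfloor$ and $M_i=\lceil nm_i\rceil$. For a group with $k$ elements, choose a general point $Q\in\Gamma$ with local parameter $x$, and general numbers $\eta_i$. Place the points of the group at $(x_i,y_i)=(\epsilon\eta_i,\,-\epsilon^{k-2}\eta_i^{k-1})$. For $f$ in the system, with multiplicities $\ge M_i$ at these points, put
$$\psi=\frac1\epsilon\Big(\frac{\prod(x-x_i)}{x-\epsilon Y}-x^{k-1}\Big),\qquad \tilde f(x,Y)=\frac{(x-\epsilon Y)^H\,f(x,\psi)}{\prod(x-x_i)^{M_i}} .$$
The difference $\psi-y_i$ is a polynomial times $(x-x_i)/(x-\epsilon Y)$. So a Taylor term $(x-x_i)^u(y-y_i)^j$ of $f$ contributes to $\tilde f$, near $x=x_i$, a multiple of $(x-x_i)^{u+j-M_i}(x-\epsilon Y)^{H-j}$. Hence $\tilde f$ is holomorphic, and it has multiplicity $\ge H-M_i$ at $(x_i,\eta_i)$.

Let $\epsilon\to0$, and let $f$ tend to $f_0$. Then $\tilde f$ tends to
$$x^{H-\sum M_i}f_0\big(x,\ x^{k-2}(Y-\textstyle\sum\eta_i)\big),$$
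on a circle around $x=0$ and therefore inside it. So this function is holomorphic, and it has multiplicities $\ge H-M_i=na_i+O(1)$ at $k$ points of $x=0$. The numbers $\eta_i-\sum\eta_l$ are general because $k\ge2$.

Do this for all the groups. The limits of the solutions then lie in a new system of genus $4$, in which each point $Q$ is a base for the sizes $a_i$ of its group, with $\lambda_Q(v)=(k-2)v+h-\sum m_i$. The new width is affine. Its value at $v=h$ is $81h+\sum a_i-82h=0$, and its integral is $\sum(h-m_i)^2/2$. So it is the width function of $\Delta_0$, and the new system is filled. ∎

**Proposition 3.2.11.** *There is an absolute constant $C_1$ such that any list of sizes $\le m$ fills:*

*(i) every $\Delta(b,h)$ with $b,h\ge C_1m$;*

*(ii) every trapezoid of slope $\ge1$ and height $\ge3C_1m$;*

*(iii) every trapezoid of slope $<1/q$, height $h\ge3qC_1m$ and base $\ge h/q$, where $q$ is a positive integer.*

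**Proof.** (i) Put $K=20n_0^2$ and $C_1=27K$. Suppose that the list contains a batch $\mathbf b$ of scale $\le m/10^4$. Then $|\mathbf b|\le m$, and $\mathbf b$ fills $\Delta(|\mathbf b|,|\mathbf b|)$. By 3.2.1(c) we may replace $\mathbf b$ with the single size $|\mathbf b|$. So we may assume that there is no such batch.

Now remove batches for as long as possible. The remaining list $\mathbf s$ contains no batch, and summing a geometric series shows that it is $K$-sparse. In particular $|\mathbf s|^2\le Km^2$.

A removed batch $\mathbf b$ has scale $a>m/10^4$. So $|\mathbf b|^2/(55m)\ge55a$, and $\mathbf b$ fills $\Delta(|\mathbf b|^2/(55m),55m)$. Cutting by lines through the top vertex, and using 3.2.1(a) and (b), we see that the removed batches together fill a triangle $\Delta(b',55m)$. By Corollary 3.2.6(ii) they fill every $\Delta(b'',h'')$ with $b'',h''\ge165m$. This proves (i) if $\mathbf s$ is empty.

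Otherwise put $h_1=Km$. The removed batches fill $\Delta(e_1h_1,h_1)$ for some $e_1$. By Corollary 3.2.6(ii), it is enough to show that the whole list fills the triangle $\Delta(b_1,9h_1)$ of the right area; here $b_1\ge9h_1$. Lemma 3.2.4 gives a system of genus $4$ and width $(e_1+e)(h_1-v)$, where $e=|\mathbf s|^2/h_1^2\le1/K$. Let the points of the batches collide at a general point of $\Gamma\times\{0\}$, as in 3.2.1(c). Up to $o(n^2)$ dimensions, what is left is a system of width $e(h_1-v)$. It is filled by $\mathbf s$, by Lemma 3.2.9.

(ii) follows from (i) and Corollary 3.2.6(iii).

(iii) Use the lattice coordinates $(qu+v,\,u)$. The lengths of the vertical sections rise with slope $1/q$ up to $h/q$, stay constant, and then fall linearly to $0$. Two compressions give a trapezoid of height $h/q$ and slope $\ge q$, and (ii) applies. ∎

### 3.3 The error terms and proof of Theorem 1.1.

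**Notations 3.3.1.** Put $\mathcal F=\mathbb C[x]\otimes\mathbb C[y]_{<h}$. A *lattice* is a $\mathbb C[x]$-submodule $\Lambda\subset\mathcal F$ of finite codimension, and we write this codimension as $h\,b(\Lambda)$. Examples are $\mathcal F(-Z)$, which has codimension $\ell$ if $Z$ is general with multiplicities $\le h$, and the monomial lattice $\bigoplus x^{\mu_j}y^j\,\mathbb C[x]$ with *profile* $\mu$. The group $\mathcal G$, the product of the affine group of the $x$-line and $GL_2$, acts on lattices, since $\mathbb C[y]_{<h}$ is a space of binary forms.

Let $\mathcal F(\rho,\sigma)$ be the span of the monomials $x^uy^j\in\mathcal F$ with $u+\rho(j-h/2)<\sigma$. We call $\Lambda$ *$A$-balanced for the slope $\rho$* if
$$\mathcal F(\rho,b(\Lambda)-A)\cap\Lambda=0\qquad\text{and}\qquad\mathcal F(\rho,b(\Lambda)+A)+\Lambda=\mathcal F.$$
This is an open condition. Taking highest terms for the weight $u+\rho j$, with ties broken by $j$, specializes a lattice to a monomial one. If $\Lambda$ is $A$-balanced, the resulting profile is within $A+1$ of $b(\Lambda)+\rho(h/2-j)$.

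Profiles can be *sorted*. Let $s\ge0$ be an integer, and grade a monomial lattice by $u+sj$. Each graded piece is a space of polynomials in $y/x^s$. By (W1), the substitution $y\mapsto cx^s+\epsilon y$ specializes $\mu$ to the profile $\mu'$ for which $(\mu'_j+sj)$ is the increasing rearrangement of $(\mu_j+sj)$. Taking $s=0$ and then $y\mapsto1/y$, we can also replace $\mu$ by its decreasing rearrangement.

**Lemma 3.3.2.** *Given $0<\varepsilon<1$, there is $c>0$ with the following property. Let $Z$ be general, with multiplicities $\le ch$ and $\varepsilon h^2\le\ell\le h^2/\varepsilon$. Let $\rho\in(0,\varepsilon/4]\cup[1,1/\varepsilon]$ satisfy $\ell/h-\rho h/2\ge\varepsilon h/2$. Then $\mathcal F(-Z)$ is $O(h^{7/8})$-balanced for the slope $\rho$.*

**Proof.** Divide the points of multiplicity $\le\sqrt h$ into $O(1)$ packets of length $\le(ch)^2/2$. For a packet of length $\lambda$ put $D=\lfloor\sqrt{2\lambda}\rfloor$. By Lemma 2.3, the polynomials of degree $\le D$ vanishing on it form a space of dimension $O(h^{3/2})$. One such polynomial of degree $D-i$ would give at least $i^2/2$ dimensions. So all the nonzero ones have degree $\ge D-O(h^{3/4})$.

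Hence, when the packet is contracted to a point, the limit contains a fat point of multiplicity $D-O(h^{3/4})$. The other multiplicities add up to $O(h^{3/2})$. So $Z$ specializes to a scheme containing general fat points whose multiplicities form a list $\mathbf m$ of sizes $\le ch$, with $|\mathbf m|^2=2\ell-O(h^{7/4})$.

Put $b'=|\mathbf m|^2/(2h)$. For $c$ small and $h$ large, Proposition 3.2.11, with $q=\lceil2/\varepsilon\rceil$, shows that $\mathbf m$ fills
$$P=\{0\le v\le h,\ 0\le u\le b'+\rho(h/2-v)\}.$$
Suppose that a nonzero $f\in\mathcal F(\rho,b')$ has these multiplicities at very general points. Its Newton polygon plus a small triangle $\Delta$ lies in $P$. Then the spaces $f^nV_n(\Delta)$ contradict the filling. So $\mathcal F(\rho,b')(-Z)=0$.

Consequently $\mathcal F(-Z)$ specializes to a profile for which the numbers $e_j=\mu_j-b'-\rho(h/2-j)$ are nonnegative, with sum $O(h^{7/4})$. Put $s=\lfloor\rho\rfloor+1$. Sort $(\mu_j)$ decreasingly and $(\mu_j+sj)$ increasingly, in turn. Each operation keeps all the $e_j$ nonnegative, and lowers $\sum e_j^2$ unless it does nothing. So we arrive at a profile with $0\le\mu_j-\mu_{j+1}\le s$.

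Then $|e_j-e_{j+1}|\le s$, and therefore $\max e_j=O(h^{7/8})$. This monomial lattice is $O(h^{7/8})$-balanced. It is a limit of lattices $\mathcal F(-Z)$, and we conclude by openness. ∎

The following lemma makes the error smaller when several lattices are combined.

**Lemma 3.3.3.** *Let $1\le A\le B\le h$, with $A/B$ and $B/h$ less than a suitable absolute constant. Let $\Lambda_1,\dots,\Lambda_5$ be $A$-balanced for the slope $B/h$, and let $\Lambda_0$ be $A$-balanced for the slope $0$ (for instance $\Lambda_0=\mathcal F$). Put $\Lambda=\bigcap g_a\Lambda_a$, with $g_a\in\mathcal G$ general. There is $\delta=O(A^2/B+B^2/h)$ such that, for $0\le\rho\le B/h$ and $\sigma\ge\rho h/2$, the map $\mathcal F(\rho,\sigma)\to\mathcal F/\Lambda$ has maximal rank whenever the dimensions of the two spaces differ by at least $\delta h$.*

**Proof.** Specialize each $\Lambda_a$ to a decreasing profile $\mu^a$, centred at a point $(x_a,y_a)$, with the $x_a$ distinct and the $y_a$ distinct. Inside $\mathbb C[x]_{<N}\otimes\mathbb C[y]_{<h}$, with $N$ large, the space $\mathcal F(\rho,\sigma)$ is defined by one more decreasing profile, centred at $(\infty,\infty)$. So we have $k=7$ decreasing profiles on $\mathbb P^1\times\mathbb P^1$. Let $b_a$ be their mean values. After multiplying $A$ by a constant,
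$$|\mu^a_j-b_a-\beta_a(1/2-j/h)|\le A,\qquad1\le\beta_a\le B,\qquad\sum\beta_a\ge5B. \tag{5}$$
The dimension of the source minus that of the target is $h(N-\sum b_a)$.

The profiles define a vector bundle of rank $h$ on the $x$-line $\mathbb P^1$, whose $H^0$ and $H^1$ are the kernel and the cokernel of our map. Binary forms are self-dual under $SL_2$. So Serre duality exchanges $H^1$ with $H^0$ for the data $-N$ and $-\mu^a_{h-1-j}$. These again satisfy (5), with $A+1$ in place of $A$, and adding the same integer to $N$ and to one profile changes nothing. Hence it is enough to prove injectivity.

Suppose then that $N\le\sum b_a$, and that $f\ne0$ satisfies all the conditions. Write $f=\sum_{i<s}p_i(x)q_i(y)$ with $s$ minimal. Let $u_{a,i}$ be the orders of vanishing of $\langle p_i\rangle$ at $x_a$; they are all $\ge\min\mu^a$. Put $\nu_a(u)=\#\{j:\mu^a_j>u\}$. The Taylor coefficients of $f$ at $x_a$ of orders $u_{a,i}$ form a basis of $\langle q_i\rangle$, and they vanish at $y_a$ to orders at least $\nu_a(u_{a,i})$. So (W2), applied to both spaces, gives
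$$\sum_{a,i}u_{a,i}\le s(N-s)+ks(s-1)/2,\qquad\sum_{a,i}\nu_a(u_{a,i})\le sh+ks^2/2. \tag{6}$$
Also $s\le N-\sum\min\mu^a\le kB$.

*Case 1: $s\le3B/2$.* Fix $a$ and drop it from the notation. For $u\ge\min\mu$ put $u'=u-b+A\ge-\beta/2$. By (5),
$$\frac{u-b}{2B}+\frac{\nu(u)}h\ \ge\ \Big[\frac{u'}{2B}+\Big(\frac12-\frac{u'}\beta\Big)_+\Big]-\frac A{2B}.$$
The bracket has minimum $\beta/(4B)$. The set where it exceeds this minimum by at most $\xi$ is an interval of length $4B^2\xi/(2B-\beta)$. So its mean over $s$ distinct integers $u$ is at least
$$\frac\beta{4B}+\frac{(s-1)(2B-\beta)}{8B^2}\ \ge\ \frac{s-1}{4B}+\frac\beta{4B}\Big(1-\frac s{2B}\Big).$$
Summing over $a$ and comparing with (6), we get
$$\frac54\Big(1-\frac s{2B}\Big)-\frac{kA}{2B}\ \le\ 1-\frac s{2B}+\frac{ks}{2h}.$$
Hence $1/16\le kA/B+kB/h$, which is excluded by the hypothesis.

*Case 2: $s>3B/2$.* Fix $a$ again, and put $u_0=\min\mu$ and $\gamma(u)=u/s+\nu(u)/h$. By (5), $\nu(u)=0$ for $u\ge u_0+s$. So $\gamma$ has sum exactly $b+(s-1)/2$ on the integers of $[u_0,u_0+s)$, and beyond them it is at least $\gamma_0=u_0/s+1$. For $0\le p<s$, (5) gives
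$$\gamma(u_0+p)-\gamma_0\le\frac ps+\frac1h-\min\Big\{1,\frac{p-2A}B\Big\}\le\frac{(2A+1-p/3)_+}B .$$
The right hand side has sum $O(A^2/B)$. Therefore the sum of $\gamma$ over any $s$ distinct integers $\ge u_0$ is at least $b+(s-1)/2-O(A^2/B)$. Summing over $a$ and comparing with (6), we get
$$\sum b_a\le N+ks^2/(2h)+O(A^2/B).$$
Since $s\le kB$, this is the required bound. ∎

**Proof of Proposition 3.1.3.** By adding simple points or deleting points, we may assume
$$\varepsilon h\le|\dim V-\ell|\le\varepsilon h+(ch)^2+1.$$
Put $\varepsilon'=5^{-11}\varepsilon/8$. For $c$ small we can choose $5^{11}$ disjoint unions $Z_1,Z_2,\dots$ of components of $Z$, each of length between $\varepsilon'h^2$ and $2\varepsilon'h^2$. Let $Z_0$, of length $\ell_0$, be the rest of $Z$. Then $\beta=(\dim V-\ell_0)/h$ lies in $[0,\varepsilon h/2]$.

Let $\Lambda_V$ be the monomial lattice with profile $N-n_j$. The substitution $x\mapsto1/x$, followed by multiplication by $x^{N-1}$, identifies $V$ with $\mathcal F(0,N)\cap\Lambda_V$. Put $\Lambda_0=\Lambda_V(-Z_0)$, so that $b(\Lambda_0)=N-\beta$. We claim that $\Lambda_0$ is $O(h^{7/8})$-balanced for the slope $0$.

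In the same way as for $V$, the space $\mathcal F(0,N-\beta+A)\cap\Lambda_V$ is identified with the diagram with rows $\lceil n_j-\beta+A\rceil$. For $j<h-2$ these rows equal $\ell_0/h+\tau(h/2-j)+A+O(1)$, and the last two are at most this. We apply Lemma 3.3.2 to $Z_0$, with $\rho=\tau$ and a smaller $\varepsilon$.

- If $-A$ is a large multiple of $h^{7/8}$, no nonzero element of the diagram vanishes on $Z_0$.
- If $A$ is a large multiple of $h^{7/8}$, the lemma with $h-2$ in place of $h$ shows that $Z_0$ imposes independent conditions on the diagram. Moreover all the rows are then positive, so $\mathcal F(0,N-\beta+A)+\Lambda_V=\mathcal F$.

This proves the claim.

For $0\le i\le10$ put
$$\theta_i=\tfrac1{10}(5/4)^i,\qquad A_i=h^{1-\theta_i},\qquad B_i=h^{1-2\theta_i/3}.$$
Note that $3/4<\theta_{10}<1$. By Lemma 3.3.2, the $5^{11}$ lattices $\mathcal F(-Z_a)$, $a\ge1$, are $A_0$-balanced for the slope $B_0/h$.

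Suppose that we have $5^{11-i}$ lattices which are $A_i$-balanced for the slope $B_i/h$. Combine them five at a time by Lemma 3.3.3. For $i=0$, include $\Lambda_0$ in one of the combinations. The error is $\delta=O(h^{1-4\theta_i/3})$. For $i<10$ we have $\delta+O(1)\le A_{i+1}$, and $\dim\mathcal F(\rho,\sigma)=h\sigma+O(h)$. So the new lattices are $A_{i+1}$-balanced for the slope $B_{i+1}/h$.

For $i=10$ we obtain a single lattice $\Lambda$, and now $\delta\to0$ as $h\to\infty$. We have
$$\dim\mathcal F(0,N)-\dim\mathcal F/\Lambda=\dim V-\ell,$$
which has absolute value at least $\varepsilon h$. So $\mathcal F(0,N)\to\mathcal F/\Lambda$ has maximal rank.

Finally, $\mathcal F(0,N)$ is $\mathcal G$-invariant, and up to an element of $\mathcal G$ we have $\Lambda=\Lambda_V(-Z')$, where $Z'$ is a union of fat points with the same multiplicities as $Z$. Hence $V$ has maximal rank at one such union, and therefore at a general one. ∎

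**Proof of Theorem 1.1.** We have $d\ge\sqrt{2\ell}-2$. So for $C$ large, $\ell\ge Cm^2$ implies $2d-1\ge C'm$. By Corollary 3.1.4, the spaces $T(2d-1)$, $T(2d)$, $T(2d+1)$ and, for $d$ odd, $T'(2d)$ have maximal rank at $Z$. By Lemma 2.2, $Z$ has the expected resolution. ∎
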